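\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dist}{dist}

\title{Low-frequency Anderson localization in elastic crystals with strongly random densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper proves Anderson localization for the three-dimensional Lam\'e system with periodically placed scatterers of independent random densities. We treat the transmission problem itself, and our criterion for localization is independent of the stiffness contrast. For bounded samples, we show that the heaviest scatterers screen the field, and we control the others by multiple scattering. For the infinite system, we deduce pure point spectrum with exponentially decaying eigenmodes. If the densities are log-uniform over a range of ratio $B$, then at high contrast all subwavelength modes are localized except for a fraction $O((\log\log B)^5/\log B)$. For sufficiently heavy tails, the spectrum is $[0,\infty)$ and is pure point on a whole interval starting at zero.
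\end{abstract}

\section{Introduction}

Anderson discovered that disorder can stop the spreading of a wave \cite{And}. For classical waves in three dimensions this is hard to achieve, since a long wave averages over the inhomogeneities. Simulations of lattices with bounded random masses find localized modes only above a positive frequency \cite{MG}, and low-frequency eigenfunctions of uniformly elliptic acoustic operators are necessarily spread out \cite{DG}. Rigorous localization results for wave equations have therefore concentrated on the edges of spectral gaps \cite{FK,KK,CT}; the framework of \cite{KK} includes elasticity. For subwavelength resonators, Ammari, Davies, and Hiltunen described localization through a random capacitance operator \cite{ADH}. For chains, this operator has critical long-range coupling \cite{ABQU}, and absence of absolutely continuous spectrum was recently obtained in \cite{AQ}. For crystals, Ammari, Fu, Jing, Qiu, and Uhlmann proved localization near the upper spectral edge, and on prescribed positive intervals at large disorder \cite{AFJQU}. Their theorems concern the scalar reduced operator and leave open the passage to the transmission problem.

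Our starting point is the work of Feng, Li, and Wu \cite{FLW} on hard elastic scatterers with randomly perturbed densities. They derived a leading-order discrete equation for the resonant frequencies, observed numerically that localization strengthens with the disorder, and did not prove localization for infinitely many perturbations. The main contribution of the present paper is such a proof for the exact Lam\'e system with lattice dimension $d_l=3$ and strong disorder. It needs no spectral gap, no symmetry of the scatterers, and no asymptotic reduction. Unlike the results above, it reaches all but a vanishing fraction of the subwavelength spectrum, and for suitable laws all of it. We do not treat chains and screens, which include the configurations simulated in \cite{FLW}.

For bounded samples, we sort the scatterers by the size of $\omega^2\varrho$, where $\varrho$ is their density. Those with $\omega^2\varrho\gg1$ are almost immobile. If they occur with probability $q$, they screen the field on a length of about $q^{-1/2}$, as small obstacles do \cite{RT}. We treat the rest by multiple scattering \cite{Fol}. There are two difficulties: the Lam\'e system has no maximum principle, and a heavy scatterer has arbitrarily many internal resonances near $\omega$. We overcome the first with a Hilbert--Schmidt bound for the screened Green's operator. For the second, we measure fields only in the background medium, where a weak-type inequality from \cite{AENSS} applies however many resonances there are.

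For the infinite system, the density of states may be infinite, so the usual Wegner estimate is unavailable. We run a fixed-frequency multiscale analysis on the background values of solutions, following the ideas of \cite{FS,DK,GK,Chu}, and conclude by spectral averaging \cite{SW,CH}. Theorem~\ref{thm:main} shows that low frequencies are localized whenever the probability density of $\log(\omega^2\varrho)$ near zero is at most $q/\log^5(1/q)$. Corollaries~\ref{cor:bounded} and~\ref{cor:all} give the two consequences stated in the abstract.

The remaining sections are arranged as follows. Section 2 sets up the model and the local estimates. Section 3 treats bounded samples. Section 4 proves the main results for the infinite system, and Section 5 concludes.

\section{Problem formulation}

We first describe the medium and its self-adjoint operator. We then record how a change of density inside the scatterers affects the field outside them.

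\subsection{Model equations}

Let $Y$ be an open fundamental parallelepiped of a lattice in $\mathbb R^3$. We label its translates $Y_m$ by $m\in\mathbb Z^3$ and write $|m|$ for the maximum norm. The cell $Y$ contains the disjoint closures of $N$ connected $C^2$ domains $D_1,\dots,D_N$. For $p=(i,m)$, let $D_p$ be the copy of $D_i$ in $Y_m$. The background $\Omega$ is the complement of the closed scatterers. It has density $\rho>0$ and Lam\'e constants with $\mu>0$ and $3\lambda+2\mu>0$.

As in \cite{FLW}, the scatterer $D_p$ has Lam\'e constants $\lambda/\delta_i$, $\mu/\delta_i$ and density
\[
\varrho_p=\rho\tau_i^2b_p/\delta_i,
\]
where $b_p$ is the random perturbation factor. We allow any $0<\delta_i\le1$. With $\LL=\mu\Delta+(\lambda+\mu)\nabla\nabla\cdot$ and $z=\omega^2$, the displacement satisfies
\begin{equation}\label{eq:sys}
\begin{cases}
(\LL+z\rho)u=0&\text{in }\Omega,\\
(\LL+z\delta_i\varrho_p)u=0&\text{in }D_p,\\
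u|_+=u|_-,\quad \delta_i\partial_\nu u|_+=\partial_\nu u|_-&\text{on }\partial D_p,
\end{cases}
\end{equation}
where $\partial_\nu$ is the traction associated with $\LL$. Let $\varrho$ be the piecewise constant density, let $e(u)$ be the strain, and put
\[
a(u)=\Big(\int_\Omega+\sum_{p=(i,m)}\delta_i^{-1}\int_{D_p}\Big)\big(\lambda|\nabla\cdot u|^2+2\mu|e(u)|^2\big)\,dx .
\]
Throughout we make the following assumption.
\begin{itemize}
\item[(A)] The $\varrho_p$ are independent, $\varrho_p\ge\rho$, and $\sup_p\EE\log^4(\varrho_p/\rho)<\infty$. Each $\log\varrho_p$ has a probability density $g_p$ whose total variation on $\mathbb R$ is at most $\Gamma$.
\end{itemize}
Constants $c,C,C_0,\dots$ depend only on the geometry and on $\lambda,\mu,\rho,\Gamma$, unless a subscript indicates otherwise. In particular, they do not depend on $\delta_i$, $\tau_i$, or $z$. We write $\|\cdot\|_U$ for the unweighted $L^2(U)$ norm.

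Korn's inequality and the Poincar\'e inequality in each cell give, for $u\in H^1(\mathbb R^3)^3$,
\begin{equation}\label{eq:korn}
c\|\nabla u\|^2\le a(u),\qquad \rho\|u\|^2\le C_0\Big(a(u)+\sum_p\|u\|_{D_p}^2\Big).
\end{equation}
The form $a$ is closed on $\mathcal H\cap H^1$, where $\mathcal H=L^2(\mathbb R^3,\varrho\,dx)^3$. It defines a self-adjoint operator $H\ge0$ whose eigenfunctions are the solutions of \eqref{eq:sys} in $\mathcal H$. We set
\[
z_*=1/(2C_0)
\]
and always take $0<z\le z_*$. For small $\delta_i$, this range contains the subwavelength regime $z=O(\max_i\delta_i)$.

\subsection{Local estimates}

Choose $d>0$ so that the scatterers are more than $10d$ away from each other and from the cell faces. Define
\[
S=\{x:\dist(x,D_p)>d\text{ for all }p\},\qquad A_p=\{x:d<\dist(x,D_p)<4d\},\qquad [u]_m=\|u\|_{S\cap Y_m}.
\]
The shells $A_p$ are disjoint subsets of $S$. If $(\LL+z\rho)u=0$ in the ball $B(x,d/2)$, interior regularity gives
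\begin{equation}\label{eq:int}
|u(x)|+|\nabla u(x)|\le C\|u\|_{B(x,d/2)} .
\end{equation}
Fix smooth cutoffs $\theta_p$, translates of finitely many functions, equal to $1$ within distance $2d$ of $D_p$ and to $0$ beyond distance $3d$. If $(\LL+z\rho)u=0$ in $A_p$, then the commutator $[\LL,\theta_p]u$ is supported in $A_p$ and
\begin{equation}\label{eq:shell}
\|[\LL,\theta_p]u\|\le C\|u\|_{A_p}.
\end{equation}

The box $V_L(n)$ is the interior of the union of the closed cells $\overline Y_m$ with $|m-n|\le L$. On vector fields, the $j$th Dirichlet eigenvalue of $-\Delta$ in this box is at least
\begin{equation}\label{eq:weyl}
c\,j^{2/3}(L+1)^{-2}.
\end{equation}
For a box $V$, we identify forms on $H_0^1(V)^3$ with operators into the dual space. Put $Q(u)=a(u)-z\int\varrho|u|^2$. Given $Z\ge1$ and a set $P$ of scatterers in $V$, put
\[
Q_P(u)=a(u)-z\rho\|u\|_\Omega^2+C_0z\sum_p\|u\|_{D_p}^2+Z\sum_{p\in P}\|u\|_{D_p}^2,\qquad G_P=Q_P^{-1}.
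\]
By \eqref{eq:korn} and the Sobolev inequality,
\begin{equation}\label{eq:pos}
Q_P(u)\ge\tfrac12a(u)+Z\sum_{p\in P}\|u\|_{D_p}^2,\qquad \|u\|_{L^6}^2\le CQ_P(u).
\end{equation}
In particular $\|1_UG_P1_U\|\le C|U|^{2/3}$ for $U\subset V$. We also have
\begin{equation}\label{eq:split}
Q=Q_P-\sum_pw_p1_{D_p},\qquad w_p=z(\varrho_p+C_0)+Z\,1_{\{p\in P\}}.
\end{equation}

A \emph{solution in $V$} is a field in $H^1(V)^3$ that satisfies \eqref{eq:sys} weakly, with no boundary condition. For $V=V_L(n)$ with $L\ge1$, the \emph{box cutoff} $\chi$ equals $1$ on $V_{L-1}(n)$, vanishes beyond distance $d$ from it, and has first and second derivatives bounded by $C$. For a solution $u$ in $V$, \eqref{eq:int} gives
\begin{equation}\label{eq:cut}
Q(\chi u)=F:=-[\LL,\chi]u,\qquad \|F\|\le CL\max_{L-1\le|m-n|\le L}[u]_m .
\end{equation}
The source $F$ is supported within distance $d$ of $\partial V_{L-1}(n)$, hence away from all shells and scatterers.

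We shall use the following special case of \cite[Lemma 3.1]{AENSS}.

\begin{lemma}\label{lem:aenss}
Let $K$ be self-adjoint on a separable Hilbert space, and let $r$ be a Hilbert--Schmidt operator from that space to another. For $t>0$, the set of real $v\notin\sigma(K)$ with $\|r(v-K)^{-1}r^*\|>t$ has measure at most $C\|r\|_{\HS}^2/t$, with an absolute constant $C$.
\end{lemma}

\begin{lemma}\label{lem:weak}
Let $J$ be a set of scatterers in a box $V$, and let $M=\sum_{p\in J}t_p1_{D_p}$ with $t_p>0$. Let $U\subset S\cap V$ be at distance at least $d$ from $\partial V$. Then $G(s)=(Q_P-e^sM)^{-1}$ exists for all but countably many $s\in\mathbb R$. For every interval $I$ of length one and every $t>0$,
\[
\big|\{s\in I:\|1_U(G(s)-G_P)1_U\|>t\}\big|\le C\beta/t,
\]
with $\beta=|U|$. If $J=\{p\}$, $p\in P$, and $U=A_p$, the same holds with $\beta=Z^{-1/2}$.
\end{lemma}

\begin{proof}
Give $H_0^1(V)^3$ the inner product $Q_P$. Then $M$ is represented by a compact operator $K\ge0$, whose kernel consists of the fields vanishing on the scatterers in $J$. Let $\mathcal W$ be the orthogonal complement of this kernel, and let $r:\mathcal W\to L^2(U)^3$ be the restriction map. With $v=e^{-s}$,
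\[
1_U(G(s)-G_P)1_U=v\,r(v-K)^{-1}r^*-rr^* .
\]
As $s$ runs over $I$, the variable $v$ runs over an interval $[v_0/e,v_0]$, and $|ds|\le e\,|dv|/v_0$. For $t>2\|r\|_{\HS}^2$, Lemma~\ref{lem:aenss} therefore bounds the measure in question by $C\|r\|_{\HS}^2/t$. For smaller $t$ this bound is trivial.

Every $u\in\mathcal W$ satisfies $(\LL+z\rho)u=0$ in $\Omega\cap V$. By \eqref{eq:int} and \eqref{eq:pos}, $|u(x)|^2\le CQ_P(u)$ for $x\in U$. Summing over an orthonormal basis of $\mathcal W$ gives $\|r\|_{\HS}^2\le C|U|$.

For the last assertion, let $f\in L^2$ be supported in $A'=\{d/2<\dist(x,D_p)<5d\}$. Let $h\in\ker K$ solve $Q_P(h,\varphi)=\langle f,\varphi\rangle$ for all $\varphi\in\ker K$. Then $Q_P(h)\le C\|f\|^2$. Since $h$ vanishes on $D_p$ and $\partial D_p$ is $C^2$, boundary $H^2$ regularity for strongly elliptic systems \cite[Chapter 4]{McL} gives $\|\partial_\nu h|_+\|_{\partial D_p}\le C\|f\|$. For $u\in\mathcal W$, Green's formula reads
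\[
0=Q_P(h,u)=\langle f,u\rangle-\int_{\partial D_p}\partial_\nu h|_+\cdot\overline u .
\]
Taking the supremum over $f$ and using the trace inequality and \eqref{eq:pos}, we get
\[
\|u\|_{A'}^2\le C\|u\|_{\partial D_p}^2\le C\|u\|_{D_p}\|u\|_{H^1(D_p)}\le CZ^{-1/2}Q_P(u).
\]
By \eqref{eq:int}, $|u(x)|^2\le CZ^{-1/2}Q_P(u)$ on $A_p$. Hence $\|r\|_{\HS}^2\le CZ^{-1/2}$.
\end{proof}

\section{Bounded systems}

This section contains two estimates for solutions in a box at a fixed frequency. The first limits resonant amplification at every scale. The second gives decay at one scale when the disorder is strong.

\subsection{Resonant amplification}

\begin{lemma}\label{lem:wegner}
Let $L\ge1$ and $W>0$. With probability at least $1-CL^4W^{-1/2}$, every solution $u$ in $V=V_L(n)$ satisfies
\begin{equation}\label{eq:nonres}
\max_{|m-n|\le L-1}[u]_m\le W\max_{L-1\le|m-n|\le L}[u]_m .
\end{equation}
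\end{lemma}

\begin{proof}
Put $y_p=\log(\varrho_p+C_0)$, so that $Q=Q_\emptyset-z\sum_pe^{y_p}1_{D_p}$. The density of $y_p$ is a monotone reparametrization of $g_p(y)(1+C_0e^{-y})$, $y\ge\log\rho$, and so has variation at most $C$. Adding $s>0$ to all the $y_p$ in $V$ thus changes their joint law by at most $CL^3s$ in total variation.

Let $U=\{x\in S\cap V:\dist(x,\partial V)>d\}$ and $X(y)=\|1_U(Q^{-1}-G_\emptyset)1_U\|$, with $X=\infty$ if $Q$ is not invertible. For $t\ge1$ and $\varepsilon=t^{-1/2}$, Fubini's theorem and Lemma~\ref{lem:weak} yield
\[
\PP(X>t)\le CL^3\varepsilon+\frac1\varepsilon\int_0^\varepsilon\PP\big(X(y+s\mathbf 1)>t\big)\,ds\le CL^3t^{-1/2}.
\]
If $X\le t$, then $\|1_UQ^{-1}1_U\|\le t+CL^2$. By \eqref{eq:cut}, inequality \eqref{eq:nonres} then holds with $CL(t+L^2)$ in place of $W$. For $W$ larger than a constant times $L^3$, take $t=cW/L$. For the other values of $W$ the assertion is vacuous.
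\end{proof}

\subsection{Screening by heavy scatterers}

For small $q>0$, write
\[
\ell=\log(1/q),\qquad \xi=(\ell/q)^{1/2},\qquad Z=q^{-6}.
\]
Let $I_q$ be the set of $z\in(0,z_*]$ such that, for every $p$,
\begin{equation}\label{eq:crit}
\PP(z\varrho_p\ge q^{-6})\ge q,\qquad g_p(y-\log z)\le q\,\ell^{-5}\quad\text{for a.e. }|y|<6\ell .
\end{equation}
This set is closed in $(0,z_*]$. The first condition supplies heavy scatterers. The second makes those of intermediate weight somewhat rarer.

Put $M_n(r)=\max_{|m-n|\le r}[u]_m$. We call the pair $(n,L)$ \emph{$h$-good} if every solution $u$ in $V_{2L}(n)$ satisfies
\[
M_n(L)\le e^{-h}M_n(2L).
\]
This property depends only on $z$ and on the densities in $V_{2L}(n)$. By weak compactness and Rellich's theorem, it fails on an $F_\sigma$ set of these parameters.

\begin{proposition}\label{prop:init}
There is a constant $C_1$ with the following property. If $q$ is sufficiently small, $z\in I_q$, and $L=\lceil C_1\xi\ell\rceil$, then each pair $(n,L)$ is $32\ell$-good with probability at least $1-C/\ell$.
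\end{proposition}

\begin{proof}
Let $V=V_{2L}(n)$. We fix $C_1\ge1$ at the end and take $q$ so small that $L\le1/q$.

\emph{Step 1: the screened medium.} Call $p$ heavy if $z\varrho_p\ge Z$, light if $z\varrho_p\le1/Z$, and intermediate otherwise. The last case has probability at most $12q\ell^{-4}\le1/2$. Put $p$ in $P$ if it is heavy, or if it is intermediate and $\PP(p\text{ is heavy})\ge1/4$. The events $\{p\in P\}$ are independent and have probability at least $q$. Whichever of $\{p\in P\}$ and $\{p\notin P\}$ contains the intermediate outcomes has probability at least $1/4$.

Let $k=\lceil(4\ell/q)^{1/3}\rceil$, and divide $V$ into blocks whose sides have between $k$ and $2k$ cells. Let $\mathcal E$ be the event that every block contains an element of $P$. Then $\PP(\mathcal E^c)\le CL^3e^{-qk^3}\le Cq$.

On a block $O$, the mean $u_O$ satisfies $\|u-u_O\|_{L^6(O)}\le C\|\nabla u\|_O$, with $C$ independent of $k$. If $D_p\subset O$, it follows that $|u_O|\le C(\|u\|_{D_p}+\|\nabla u\|_O)$, and therefore
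\[
\|u\|_O^2\le Ck^3\big(\|\nabla u\|_O^2+\|u\|_{D_p}^2\big).
\]
Since $k^3\le C\xi^2$, on $\mathcal E$ we obtain
\begin{equation}\label{eq:screen}
Q_P(u)\ge c\big(\|\nabla u\|^2+\xi^{-2}\|u\|^2\big).
\end{equation}
By the min--max principle and \eqref{eq:weyl}, the operator $G_P$ on $L^2(V)^3$ satisfies
\[
\|G_P\|_{\HS}^2\le C\sum_{j\ge1}(\xi^{-2}+j^{2/3}L^{-2})^{-2}\le CL^3\xi .
\]

We add a weight, as in \cite{CTh}. Mollify at scale $d$ the function equal to $2L-|m-n|$ on $Y_m$, and multiply it by $\kappa=c_1/\xi$. The result $\phi$ is constant within distance $4d$ of each scatterer, and $|\nabla\phi|\le C\kappa$. Only the background stiffness enters the difference $Q_P(e^{-\phi}u,e^{\phi}v)-Q_P(u,v)$. For a small constant $c_1$, \eqref{eq:screen} bounds this difference by $\frac12Q_P(u)^{1/2}Q_P(v)^{1/2}$. Hence $G^\phi:=e^\phi G_Pe^{-\phi}$ has the form $G_P^{1/2}EG_P^{1/2}$ with $\|E\|\le2$. H\"older's inequality for Schatten norms gives, on $\mathcal E$,
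\begin{equation}\label{eq:hs}
\sum_{p,p'}K_{pp'}^2\le\|G^\phi\|_{\HS}^2\le CL^3\xi,\qquad K_{pp'}:=\|1_{A_p}G^\phi1_{A_{p'}}\| .
\end{equation}
In particular $\|G^\phi\|\le Cq^{-2}$.

\emph{Step 2: a single scatterer.} With $w_p$ as in \eqref{eq:split}, define almost surely
\[
G_p=(Q_P-w_p1_{D_p})^{-1},\qquad T_p=\|1_{A_p}(G_p-G_P)1_{A_p}\| .
\]
Given $P$, the $T_p$ are independent. We claim that
\begin{equation}\label{eq:tail}
\PP(T_p>t\mid P)\le Cq\ell^{-4}/t,\qquad t>0 .
\end{equation}

If $p$ is light, then $w_p\le C/Z$. By \eqref{eq:pos} and a Neumann series, $T_p\le C/Z$. These outcomes contribute at most $Cq^6/t$.

If $p$ is heavy, the derivative of $\log w_p$ with respect to $\log\varrho_p$ lies in $[c,1]$. By the last part of Lemma~\ref{lem:weak}, the heavy outcomes with $T_p>t$ occupy measure at most $CZ^{-1/2}/t$ in each unit interval of $\log\varrho_p$. The conditional density is at most $g_p/q$, and $\sum_{j\in\mathbb Z}\sup_{[j,j+1]}g_p\le1+\Gamma$. These outcomes contribute at most $Cq^2/t$.

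If $p$ is intermediate, put $P'=P\setminus\{p\}$. Then
\[
G_p=\big(Q_{P'}-z(\varrho_p+C_0)1_{D_p}\big)^{-1},\qquad \|1_{A_p}(G_{P'}-G_P)1_{A_p}\|\le C .
\]
Apply Lemma~\ref{lem:weak} with $P'$ in place of $P$. In each unit interval of $\log\varrho_p$, the outcomes with $T_p>t$ occupy measure at most $C/t$. There are at most $12\ell+1$ such intervals, on which the conditional density is at most $4q\ell^{-5}$. This proves \eqref{eq:tail}.

Let $\widehat T_p=\min(T_p,q^{-3})$. By \eqref{eq:tail}, $T_p=\widehat T_p$ for all $p$ in $V$ with probability at least $1-Cq$, and $\EE(\widehat T_p\mid P)\le Cq\ell^{-3}$. The event $\mathcal E$ and the numbers $K_{pp'}$ depend only on $P$. Thus \eqref{eq:hs} gives
\[
\EE\Big(1_{\mathcal E}\sum_{p\ne p'}\widehat T_p\widehat T_{p'}K_{pp'}^2\Big)\le Cq^2\ell^{-6}L^3\xi\le CC_1^3/\ell .
\]
Let $C_2$ be the constant in \eqref{eq:foldy} below. By Markov's inequality, outside an event of probability $CC_1^3/\ell$, the event $\mathcal E$ occurs and
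\begin{equation}\label{eq:small}
\sum_pT_p\le Cq^{-6},\qquad \sum_{p\ne p'}T_pT_{p'}K_{pp'}^2\le(2C_2)^{-2}.
\end{equation}

\emph{Step 3: multiple scattering.} Assume $\mathcal E$ and \eqref{eq:small}. Let $u$ be a solution in $V$, and let $v=\chi u$ and $F$ be as in \eqref{eq:cut}. By \eqref{eq:split},
\[
v=G_PF+\sum_pv_p,\qquad v_p=w_pG_P1_{D_p}v .
\]
The field incident on $D_p$ is $v^p=v-v_p$. It satisfies $Q_Pv^p=0$ within distance $4d$ of $D_p$. Hence $\theta_pv^p=G_Pf_p$ with $f_p=-[\LL,\theta_p]v^p$. Since
\[
(Q_P-w_p1_{D_p})v_p=w_p1_{D_p}v^p=w_p1_{D_p}G_Pf_p,
\]
the resolvent identity gives $v_p=(G_p-G_P)f_p$. Moreover $Q_Pv_p=0$ outside $\overline D_p$, so
\[
v_p=\theta_pv_p+G_Pf_p',\qquad f_p'=[\LL,\theta_p]v_p .
\]
Put $a_p=\|e^\phi v^p\|_{A_p}$. The weight is constant on $A_p$, so two applications of \eqref{eq:shell} give
\[
\|e^\phi v_p\|_{A_p}+\|e^\phi f_p'\|\le CT_pa_p .
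\]
On $A_p$ we have $v^p=G_PF+\sum_{p'\ne p}G_Pf'_{p'}$. Therefore
\begin{equation}\label{eq:foldy}
a_p\le\|G^\phi\|\,\|e^\phi F\|+C_2\sum_{p'\ne p}K_{pp'}T_{p'}a_{p'} .
\end{equation}
Multiply by $T_p^{1/2}$ and take the $\ell^2$ norm in $p$. By \eqref{eq:small}, the last term can be absorbed. The Cauchy--Schwarz inequality then gives
\[
\sum_pT_pa_p\le2\Big(\sum_pT_p\Big)\|G^\phi\|\,\|e^\phi F\|\le Cq^{-8}\|e^\phi F\| .
\]
Since $S\cap\operatorname{supp}\theta_p\subset A_p$, it follows that
\[
\|e^\phi v\|_{S\cap V}\le\|G^\phi\|\,\|e^\phi F\|+C(1+\|G^\phi\|)\sum_pT_pa_p\le Cq^{-10}\|e^\phi F\| .
\]
Finally, $\phi\le2\kappa$ on the support of $F$, and $\phi\ge\kappa(L-1)$ on $V_L(n)$. With \eqref{eq:cut}, this yields
\[
M_n(L)\le Cq^{-11}e^{-\kappa L}M_n(2L),\qquad \kappa L\ge c_1C_1\ell .
\]
It suffices to take $c_1C_1\ge44$ and $q$ small.
\end{proof}

\section{Infinite systems}

We now perturb all the scatterers. We first extend Proposition~\ref{prop:init} to large scales and then determine the spectral type of $H$. Bounded and unbounded perturbations are discussed last.

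\subsection{Multiscale analysis}

Let $L_0$ be the scale in Proposition~\ref{prop:init}, and define
\[
h_0=32\ell,\qquad R_j=2^{j+6},\qquad L_{j+1}=R_jL_j,\qquad h_{j+1}=(R_j-12)h_j .
\]
Since $\sum_j12/R_j<1/2$,
\begin{equation}\label{eq:mass}
h_j/L_j\ge h_0/(2L_0)\ge c/\xi .
\end{equation}

\begin{proposition}\label{prop:msa}
There is a constant $q_0\in(0,1/e)$ such that, for $q\le q_0$, $z\in I_q$, and $j\ge0$,
\[
\pi_j:=\sup_n\PP\big((n,L_j)\text{ is not }h_j\text{-good}\big)\le2^{-61-12j}.
\]
\end{proposition}

\begin{proof}
The case $j=0$ follows from Proposition~\ref{prop:init}. For the induction step, drop the index $j$. Call $n'\in n+L\mathbb Z^3$ a center if $|n'-n|\le(2R-2)L$, and call it good or bad according to whether $(n',L)$ is $h$-good. Suppose that
\begin{itemize}
\item[(a)] any two bad centers are at distance at most $4L$;
\item[(b)] inequality \eqref{eq:nonres} holds with $W=e^h/2$ in every box $V_{6L}(n')\subset V_{2RL}(n)$ around a center.
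\end{itemize}
Let $u$ be a solution in $V_{2RL}(n)$. We show that
\begin{equation}\label{eq:step}
M_n(r)\le e^{-h}M_n(r+L)
\end{equation}
for all but at most $12$ of the $R$ multiples $r$ of $L$ in $[RL,2RL)$. This implies that $(n,RL)$ is $(R-12)h$-good.

Let $M_n(r)$ be attained at $m$. There is a center $n'$ with $|m-n'|\le L$ and $|n'-n|\le r-L$. If $n'$ is good, \eqref{eq:step} follows. In particular we may assume that a bad center exists. Fix one, $n_*$, and put $r_*=|n_*-n|$. If $n'$ is bad, then $|m-n_*|\le5L$ by (a), so $r\ge r_*-5L$.

Suppose in addition that $r\ge r_*+7L$. By (b), $[u]_m\le\frac12e^h[u]_{m'}$ for some $m'$ with $6L-1\le|m'-n_*|\le6L$. Choose a center $n''$ with $|m'-n''|\le L$ and $|n''-n_*|\le5L$. Then $|n''-n_*|>4L$, so $n''$ is good. Hence
\[
[u]_{m'}\le e^{-h}M_{n_*}(7L)\le e^{-h}M_n(r).
\]
It follows that $M_n(r)\le\frac12M_n(r)$, and \eqref{eq:step} is trivial. The only possible exceptions are thus the $12$ multiples of $L$ in $[r_*-5L,r_*+7L)$.

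There are at most $(4R)^3$ centers, and those at distance greater than $4L$ involve disjoint sets of densities. By independence and Lemma~\ref{lem:wegner},
\[
\pi_{j+1}\le(4R_j)^6\pi_j^2+C(4R_j)^3L_j^4e^{-h_j/2}.
\]
By induction, the first term is at most $2^{-74-12j}$. Since $e\le L_0\le1/q$, \eqref{eq:mass} gives $h_j\ge16(L_j/L_0)\ell$. This is at least $16\log L_j$ and at least $2^{6j+4}\ell$. The second term is therefore at most $C2^{3j}q^{2^{6j+2}}$, which is at most $2^{-74-12j}$ for all $j$ if $q_0$ is small.
\end{proof}

\subsection{Localized eigenmodes}

\begin{theorem}\label{thm:main}
Assume (A), let $q\le q_0$, and let $I_q$ be defined by \eqref{eq:crit}. Almost surely, the range of $1_{I_q}(H)$ is spanned by eigenfunctions. Moreover, every eigenfunction $u$ with eigenvalue in $I_q$ satisfies
\begin{equation}\label{eq:decay}
\Big(\int_{Y_m}\varrho|u|^2dx\Big)^{1/2}\le C_u\exp\Big(-c\sqrt{\frac{q}{\log(1/q)}}\,|m|\Big),\qquad m\in\mathbb Z^3 .
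\end{equation}
The constants $q_0$, $z_*$, and $c$ do not depend on the contrasts $\delta_i\in(0,1]$.
\end{theorem}

\begin{proof}
By (A), $\PP(\log(\varrho_{(i,m)}/\rho)>|m|^{4/5})=O(|m|^{-16/5})$, which is summable. Hence, almost surely,
\begin{equation}\label{eq:growth}
\varrho_{(i,m)}\le\rho\,e^{|m|^{4/5}}\quad\text{for all large }|m| .
\end{equation}
For a box $V$, let $H_V$ be the Dirichlet realization of $H$ in $L^2(V,\varrho\,dx)^3$.

\emph{Step 1: exceptional frequencies.} Let $\mathcal B$ be the random set of $z\in I_q$ for which at least one of the following holds:
\begin{itemize}
\item[(i)] for infinitely many $j$, some pair $(n,L_j)$ with $n\in L_j\mathbb Z^3$ and $3L_j\le|n|\le13L_{j+1}$ is not $h_j$-good;
\item[(ii)] $\dist(z,\sigma(H_{Y_m}))<e^{-|m|^{9/10}}$ for infinitely many $m$.
\end{itemize}
This set is jointly measurable in $z$ and the densities. It does not change when a single $\varrho_p$ is changed.

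For fixed $z$, (i) has probability zero, because $\sum_jR_j^3\pi_j<\infty$. By \eqref{eq:weyl} and \eqref{eq:growth}, $H_{Y_m}$ has at most $Ce^{3|m|^{4/5}/2}$ eigenvalues below $z_*+1$ for large $|m|$. So the frequencies satisfying (ii) form a Lebesgue null set. By Fubini's theorem, $|\mathcal B|=0$ almost surely.

\emph{Step 2: spectral averaging.} Fix $p$ and $f\in L^2(D_p)^3$, extended by zero. Freeze all densities except $t=\varrho_p$, and let $\nu_t$ be the spectral measure of $f/t$. Its Borel transform is $\Psi(\zeta,t)=\int u\cdot\overline f$, where $u$ solves
\[
a(u,\varphi)-\zeta\int\varrho\,u\cdot\overline\varphi=\int f\cdot\overline\varphi\qquad\text{for all }\varphi\in\mathcal H\cap H^1 .
\]
Let $\zeta$ lie in the open first quadrant. By the Lax--Milgram lemma, $\Psi$ extends analytically to all $t$ with $\operatorname{Im}(\zeta t)>0$. This includes the closed first quadrant with the origin removed. Testing with $\varphi=u$ gives $\operatorname{Im}\Psi\ge\operatorname{Im}(\zeta t)\|u\|_{D_p}^2$, and hence
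\[
0\le\operatorname{Im}\Psi\le\|f\|^2/\operatorname{Im}(\zeta t).
\]
The Poisson inequality for nonnegative harmonic functions in a quadrant now yields, for $0<t_1<t_2$,
\[
\int_{t_1}^{t_2}\operatorname{Im}\Psi(\zeta,t)\,dt\le C_{t_1,t_2}\operatorname{Im}\Psi(\zeta,e^{\mathrm i\pi/4})\le\sqrt2\,C_{t_1,t_2}\|f\|^2/|\zeta| .
\]
Thus $\int_{t_1}^{t_2}\nu_t\,dt$ is absolutely continuous on $(0,\infty)$. The null set $\mathcal B$ does not depend on $t$, and $t$ has an absolutely continuous law. Hence $\nu_t(\mathcal B)=0$ almost surely.

Apply this to all $p$ and a countable dense set of $f$. Almost surely, every $u$ in the range of $1_{\mathcal B}(H)$ then vanishes on all scatterers. For such $u$, \eqref{eq:korn} gives
\[
\|u\|_{\mathcal H}^2\le C_0a(u)\le C_0z_*\|u\|_{\mathcal H}^2=\tfrac12\|u\|_{\mathcal H}^2 .
\]
Therefore $1_{\mathcal B}(H)=0$ almost surely.

\emph{Step 3: generalized eigenfunctions.} Let $\Pi=1_{[0,z_*]}(H)$, and let $\chi$ be the box cutoff of $V=V_1(m)$. Then
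\[
\chi\Pi=H_V^{-1}\big(\chi H\Pi-\rho^{-1}[\LL,\chi]\Pi\big).
\]
The operator in parentheses has norm at most $C$. By \eqref{eq:weyl}, $\|1_{Y_m}\Pi\|_{\HS}\le C\max_V\varrho$. Let $\mathcal T$ be multiplication by $e^{-|m|^{9/10}}$ on $Y_m$. By \eqref{eq:growth}, $\mathcal T\Pi$ is Hilbert--Schmidt.

We may therefore use the generalized eigenfunction expansion (see \cite{KKS}), in the following form. The measure $\nu(E)=\operatorname{tr}(\mathcal T1_E(H)\mathcal T)$ on $[0,z_*]$ has the same null sets as the spectral projections. For $\nu$-almost every $z$, there is $u\ne0$ with $\mathcal Tu\in\mathcal H$ such that $\langle u,(H-z)\varphi\rangle_{\mathcal H}=0$ for every compactly supported $\varphi$ in the domain of $H$.

Such a field $u$ is smooth in $\Omega$. For a box cutoff $\chi$, integration by parts in the commutator term shows that $\varphi\mapsto\langle\chi u,(H-z)\varphi\rangle_{\mathcal H}$ is bounded on $\mathcal H$. Hence $\chi u$ belongs to the domain of $H$, and $u$ is a solution in every box. It also satisfies $[u]_m\le C_ue^{|m|^{9/10}}$.

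\emph{Step 4: decay.} Let $z\in I_q\setminus\mathcal B$, and let $u$ be a solution with this growth bound. For large $|m|$, choose $j$ with $8L_j\le|m|<8L_{j+1}$. Every $m'$ with $|m'-m|\le|m|/2$ lies within $L_j$ of one of the points $n$ in (i), and the corresponding pair is $h_j$-good. Thus $[u]_{m'}\le e^{-h_j}[u]_{m''}$ for some $m''$ with $|m''-m'|\le3L_j$. Starting from $m$, we can repeat this $\lfloor|m|/(6L_j)\rfloor$ times. By \eqref{eq:mass},
\[
[u]_m\le C_u\exp\Big((2|m|)^{9/10}-\frac{h_j|m|}{12L_j}\Big)\le C_u'e^{-c|m|/\xi}.
\]

To estimate $u$ inside the scatterers, put $\theta=\sum_i\theta_{(i,m)}$. By \eqref{eq:shell}, $\|(H_{Y_m}-z)\theta u\|_{\mathcal H}\le C[u]_m$. Since (ii) fails, $\|\theta u\|_{\mathcal H}\le Ce^{|m|^{9/10}}[u]_m$ for large $|m|$. As $\theta=1$ on $Y_m\setminus S$, this proves \eqref{eq:decay}.

In particular $u\in\mathcal H$. Applying \eqref{eq:cut} in growing boxes and using that $H$ is closed, we find $Hu=zu$. So $\nu$-almost every $z\in I_q$ is an eigenvalue, and $\nu$ is atomic on $I_q$. Finally, $\mathcal B$ contains no eigenvalue, so Step 4 applies to every eigenfunction with eigenvalue in $I_q$.
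\end{proof}

\subsection{Bounded perturbations}

From now on $\delta_i=\delta\le1$ and $\tau_i=\tau\ge1$ for all $i$, the $b_p$ are identically distributed, and $\Gamma=4$. Thus $\varrho_p=\tilde\rho\,b_p$ with $\tilde\rho=\rho\tau^2/\delta$. Let $\mathcal N_L(z)$ be the number of eigenvalues of $H_{V_L(0)}$ in $[0,z]$, divided by the number of cells. The next result stays within the hypotheses of \cite{FLW}, since the wave speed ratios $\tau b_p^{1/2}$ are bounded.

\begin{corollary}\label{cor:bounded}
Let $\log b_p$ be uniformly distributed on $[0,\log B]$, and put
\[
\gamma=\log\log B,\qquad z_B=\frac{e^{2\gamma^5}}{B\tilde\rho}.
\]
There are constants $B_0$ and $C_3$ such that the following hold almost surely when $B\ge B_0$.
\begin{itemize}
\item[(a)] The spectrum of $H$ in $[z_B,z_*]$ is pure point. The eigenfunctions decay exponentially, at a rate of at least $c(\log B)^{-1/2}$.
\item[(b)] If $\delta\le ce^{-2\gamma^5}$, then $z_B<C_3/\tilde\rho\le z_*$, and
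\[
\mathcal N_L(C_3/\tilde\rho)\ge6N,\qquad \limsup_{L\to\infty}\mathcal N_L(z_B)\le C\gamma^5/\log B .
\]
\end{itemize}
Thus the proportion of subwavelength modes that lie outside the localized interval is $O((\log\log B)^5/\log B)$.
\end{corollary}

\begin{proof}
Take $q=\gamma^5/\log B$. For large $B$, we have $q\le q_0$ and $\ell\le\gamma$, so $g_p\le1/\log B\le q\ell^{-5}$ everywhere. The event $b_p\ge B^{1-q}$ has probability $q$. On this event, for $z\ge z_B$,
\[
z\varrho_p\ge e^{\gamma^5}\ge q^{-6}.
\]
Hence $[z_B,z_*]\subset I_q$, and Theorem~\ref{thm:main} gives (a).

For (b), consider the fields $\theta_p\psi$, where $\psi$ is an infinitesimal rigid motion. Their supports are disjoint for different $p$, and their Rayleigh quotients are at most $C_3/\tilde\rho$. This gives the first bound. The ordering of the three frequencies is immediate.

Put $\varepsilon=1/\log B$ and $\mathcal R=\{p:z_B\varrho_p>\varepsilon\}$. Then $\PP(p\in\mathcal R)\le(2\gamma^5+\gamma)/\log B\le3q$. Suppose that $u$ is orthogonal in $L^2(D_p)^3$ to the rigid motions for each $p\in\mathcal R$. By Korn's inequality, $\|u\|_{D_p}^2$ is then at most $C\delta$ times the elastic energy in $D_p$. Since $z_B\varrho_p\le e^{2\gamma^5}$ and $z_B\rho\le\varepsilon$, the assumption on $\delta$ gives
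\[
z_B\int\varrho|u|^2\le\tfrac12a(u)+\varepsilon\|u\|^2 .
\]
If $u$ also lies in the spectral subspace of $H_{V_L(0)}$ for $[0,z_B]$, then $a(u)\le2\varepsilon\|u\|^2$. By \eqref{eq:korn} and \eqref{eq:weyl}, the space of such $u$ has dimension at most $C\varepsilon^{3/2}L^3$. We imposed six constraints for each element of $\mathcal R$ in the box. The law of large numbers now gives $\limsup_L\mathcal N_L(z_B)\le18Nq+C\varepsilon^{3/2}$.
\end{proof}

\begin{remark}
Let $b_p$ be uniform on $[b_-,1]$, with $\delta/\tau^2\le b_-\le1/2$. The density of $\log b_p$ is then at most $2e^y$, so \eqref{eq:crit} holds with $q=q_0$ whenever $z\tilde\rho\ge C$. Hence the spectrum in $[C/\tilde\rho,z_*]$ is localized, uniformly in $b_-$ and $\delta$. This is a counterpart, for the exact elastic system, of the large-disorder result in \cite{AFJQU}.
\end{remark}

\subsection{Unbounded perturbations}

If the densities have no upper bound, the lower frequency cutoff can be removed. Put $\Phi(y)=-\log\PP(\log b_p>y)$.

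\begin{corollary}\label{cor:all}
There is a constant $\varepsilon_0>0$ with the following property. Assume (A), let the law of $b_p$ have support $[1,\infty)$, and suppose that
\begin{equation}\label{eq:hazard}
\Phi'\le\varepsilon_0(1+\Phi)^{-5}\quad\text{almost everywhere}.
\end{equation}
Then, almost surely, $\sigma(H)=[0,\infty)$, the spectrum in $[0,z_*]$ is pure point, and all the corresponding eigenfunctions decay exponentially. The hypotheses hold, for example, if
\[
\PP(b_p>t)=\exp\big(1-(1+\varepsilon_0\log t)^{1/6}\big),\qquad t\ge1 .
\]
\end{corollary}

\begin{proof}
Fix $z\in(0,z_*]$, and put
\[
y_0=-\log(z\tilde\rho),\qquad \Phi_0=\Phi(y_0),\qquad q=q_0e^{-\lceil\Phi_0\rceil}.
\]
Then $q\le e^{-\Phi_0-1}\le Cq$ and $\ell\le C(1+\Phi_0)$. Wherever $|\Phi-\Phi_0|\le1/2$, \eqref{eq:hazard} gives $\Phi'\le32\varepsilon_0(1+\Phi_0)^{-5}$. If $\varepsilon_0$ is small, continuity therefore shows that $|\Phi-\Phi_0|\le1/2$ throughout $[y_0-6\ell,y_0+6\ell]$. Consequently
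\[
\PP(z\varrho_p\ge q^{-6})=e^{-\Phi(y_0+6\ell)}\ge q .
\]
On the same interval, the density of $\log b_p$ satisfies $\Phi'e^{-\Phi}\le C\varepsilon_0q\ell^{-5}\le q\ell^{-5}$. Hence $z\in I_q$.

Only countably many values of $q$ occur, so Theorem~\ref{thm:main} covers all of $(0,z_*]$. Zero is not an eigenvalue, by \eqref{eq:korn}.

To identify the spectrum, fix $z>0$ and a quasi-momentum, and consider the periodic crystal with $b_p\equiv\beta$. For large $k$, its $k$th Bloch eigenvalue exceeds $z$ at $\beta=1$. This eigenvalue is continuous in $\beta$. It tends to zero as $\beta\to\infty$, as test fields supported in the scatterers show. It therefore equals $z$ for some $\beta>1$. Almost surely, for every $\beta\ge1$ there are arbitrarily large boxes in which all the $b_p$ are arbitrarily close to $\beta$. Cutting off the Bloch wave in these boxes gives a Weyl sequence for $z$.

In the example, $\Phi(y)=(1+\varepsilon_0y)^{1/6}-1$ for $y\ge0$, so $\Phi'=\frac{\varepsilon_0}6(1+\Phi)^{-5}$. The density $\Phi'e^{-\Phi}$ decreases on $[0,\infty)$, has variation $\varepsilon_0/3$, and has finite moments of all orders. Thus (A) holds.
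\end{proof}

For this example, the bound on the localization length in \eqref{eq:decay} grows more slowly than any power of $1/\omega$ as $\omega\to0$.

\section{Conclusion}

We have proved Anderson localization for a three-dimensional elastic crystal in which every scatterer has an independent random density. The proof applies to the full transmission problem and is uniform in the stiffness contrast. With bounded, widely spread densities, it covers all but a vanishing fraction of the subwavelength modes. With sufficiently heavy tails, it covers every frequency below a fixed threshold.

The argument requires strong disorder and a fully three-dimensional lattice, and we do not claim that the power of the logarithm in \eqref{eq:crit} is optimal. The spectral type below $z_B$ in Corollary~\ref{cor:bounded} is not determined here, and neither is the behavior of the radiating chains and screens of \cite{FLW}.

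\end{document}
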